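# Conformal causal inference under pair matching and other covariate-adaptive designs: exact coverage with arbitrary working models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal causal inference gives prediction intervals for treatment effects that are valid in finite samples for any working model, provided that treatments are assigned independently. Cluster randomized trials are often pair-matched, stratified or constrained instead. We show that after optimal pair matching, the usual 90% interval can cover only 83% of new clusters, however large the trial. We then restore the finite-sample guarantee. For optimal or greedy matching with any fixed distance, we find in polynomial time a set of trial clusters that is exactly exchangeable with a given test cluster. This set can hold about a third of an arm on average. A smaller set leaves all but a vanishing fraction of the trial for model training. The proof rests on the blossom structure of leave-one-out matchings. We also prove that the set must depend on the test cluster, that a constant fraction of the arm must sometimes be excluded, and that other matching rules can leave only about the square root of the number of clusters. Finally, we construct exchangeable sets for every covariate-adaptive design, with a size that is optimal up to a logarithm in terms of the entropy of the design.

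## 1 Introduction

Cluster randomized trials (CRTs) randomize few units, so investigators usually protect covariate balance by design. Common choices are pair matching (Greevy et al., 2004; Imai et al., 2009), stratification, minimization (Pocock and Simon, 1975) and constrained randomization (Moulton, 2004). Under each of them, the treatment of one cluster depends on the covariates of the others.

### 1.1 Model-robust prediction in CRTs

Lei and Candès (2021) used conformal prediction to bracket individual treatment effects. Wang, Li and Yu (2024) developed this approach for CRTs and obtained cluster-level and individual-level intervals that are valid for any working model. Their theory assumes Bernoulli assignment, and they leave covariate-adaptive randomization, pair matching in particular, as an open problem.

Related work treats conditional coverage (Lee et al., 2024; Shen and Yu, 2026), missing outcomes (Lyu et al., 2026) and some survey designs (Wieczorek, 2023). Asymptotic inference on *average* effects after matching is well developed (Balzer et al., 2015; Bai et al., 2022). We know of no informative finite-sample prediction guarantee for a new unit when the trial units have been matched to one another.

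The difficulty is that treated clusters repel each other, because the partner of a treated cluster is a control. A new cluster is subject to no such repulsion, and a flexible working model can detect the difference.

### 1.2 Conformal prediction beyond exchangeability

There is a general recipe for dependent data. One pools the test point with the sample, conditions on the unordered values, and weights each point by its conditional probability of being the test point (Tibshirani et al., 2019; Prinster et al., 2024; Barber and Tibshirani, 2025). Mondrian categories (Vovk et al., 2005) and reference sets (Jin and Ren, 2024) are close relatives. We use the same principle.

The recipe does not say how many points receive positive weight. Suppose clusters are sorted by a scalar and paired with their neighbors. Exchanging the test cluster with a treated cluster $j$ pairs away re-pairs everything in between, and the observed assignment remains possible only with probability $O(2^{-j})$. Applied to the whole treated arm, the recipe therefore leaves a bounded expected number of calibration clusters. The problem is to decide which data to set aside so that a large exchangeable set remains.

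### 1.3 Our contribution

We first show that standard conformal inference fails under pair matching (Theorem 1). Our main result, Theorem 2, gives a procedure that is valid for every matching rule and every working model. For optimal and greedy matching, it retains a constant fraction of the trial, whatever the distance, dimension or data distribution. Theorem 3 shows that this order is the best possible and that the structure of the matching rule is essential. Theorem 4 covers the other designs.

The main tool is the blossom structure of Edmonds (1965). It is known to encode all leave-one-out optimal matchings at once (Cygan et al., 2012; Gabow and Sankowski, 2013). We also borrow the device of coloring a dependence graph from Janson (2004). All proofs are in the Supplementary Material.

## 2 Notation, assumptions, and targets of inference

### 2.1 Potential outcomes and designs

The trial has $m=2n$ clusters, indexed by $i=1,\dots,m$, and the test cluster has index $0$. Cluster $i$ has $N_i$ members, with covariates $X_{ij}$ and potential outcomes $Y_{ij}(a)$ for $a=0,1$. Its mean potential outcome is $\overline Y_i(a)$. We write $X_i$ for all of its baseline information and $W_i$ for $X_i$ together with its potential outcomes. The trial reveals the outcomes under the assigned treatment $A_i$.

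We include in $X_i$ an independent uniform *mark*. Marks can encode arrival order and break ties, so the symmetry required below is no restriction.

**Assumption 1** (*Sampling of clusters*). $W_0,\dots,W_m$ are independent and identically distributed.

**Assumption 2** (*Covariate-adaptive randomization*). Given $W_0,\dots,W_m$, the vector $(A_1,\dots,A_m)$ has a known distribution. This distribution depends only on $X_1,\dots,X_m$ and is equivariant under relabeling.

In a *pair-matched* trial, a matching rule divides the clusters into $n$ pairs using their covariates. An independent fair coin then picks the treated member of each pair. Our strongest size guarantees use one more condition.

**Assumption 3** (*Optimal or greedy matching*). For a fixed symmetric real function $w$, the rule either minimizes the sum of $w(X_i,X_{i'})$ over the pairs, or repeatedly matches the two remaining clusters with the smallest $w$. Ties are broken lexicographically, with candidate pairs ordered by their marks.

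The function $w$ need not be a metric. *Sorted matching* is the special case of a scalar covariate and $w(x,x')=|x-x'|$, in which the optimal rule pairs consecutive clusters.

### 2.2 Targets of conformal inference

For a prespecified covariate subgroup $\Omega$ of positive probability, we seek intervals with

$$P\{\overline Y_0(a)\in\widehat{\mathrm C}_a\mid X_0\in\Omega\}\ge1-\alpha,\qquad a=0,1. \tag{1}$$

Intervals for treatment effects follow by subtraction.

Relabel all $m+1$ clusters by $V=\{1,\dots,m+1\}$ in the order of their marks. We use the letters $u,v$ for these labels. Let $\mathcal W=(W_v)_{v\in V}$ be the resulting *configuration*, and let $I$ be the label of the test cluster. Then $I$ is uniform on $V$ and independent of $\mathcal W$.

A *selection* for arm $a$ is a set $S$ of clusters from that arm, chosen using covariates, assignments and independent random numbers. Put $T=S\cup\{I\}$. We call the selection *exact* if, for every configuration and every $t\subset V$,

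$$P(I=v,\ T=t\mid\mathcal W)\quad\text{is the same for all }v\in t. \tag{2}$$

The test cluster is then exchangeable with the selected clusters. Split conformal, full conformal and jackknife+ methods applied to $S$ keep their usual guarantees. Conversely, (2) is necessary for this exchangeability to hold under all exchangeable sampling laws, since a random arrangement of a fixed configuration is such a law.

### 2.3 Failure of the standard method

The standard method splits an arm at random, fits a model $\widehat f_a$ on one part, and calibrates its absolute residuals on the other.

**Theorem 1.** *Let $X_i$ be uniform on $(0,1)$, let all outcomes be zero, and use sorted matching. Place each pair in the training or calibration fold by a fair coin. Let $\widehat f_1(x)=e^{-\rho(x)}$, where $\rho(x)$ is the distance to the nearest treated training cluster. As $m\to\infty$, the miscoverage of the standard interval for $\overline Y_0(1)$ tends to a limit $\beta(\alpha)$, given by (3) below. It satisfies*

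$$\beta(0.10)\approx0.167,\qquad \beta(0.05)\approx0.090,\qquad \lim_{\alpha\to0}\beta(\alpha)/\alpha=2 .$$

The model is chosen for ease of calculation, but the mechanism is not exotic. Residuals divided by nearest-neighbor distance, as in Papadopoulos et al. (2011), are also large near training points. Note that keeping pairs in the same fold does not remove the problem.

## 3 Conformal causal inference for cluster-level treatment effects

### 3.1 An exchangeable calibration fold

For $v\in V$, let $M_v$ be the matching that the rule would produce from the $m$ clusters other than $v$. The trial used $M_I$, and all the $M_v$ can be computed from covariates. Let $\mathcal G$ be the graph on $V$ whose edges are the pairs that occur in some $M_v$.

---

**Algorithm 1.** Conformal intervals for a pair-matched trial.

**Input:** trial data, $X_0$, a working model, a subgroup $\Omega$, a level $\alpha$, and an integer $1\le L\le m+1$.

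**Step 1** (Selecting the folds.) Resolve all choices using the labels in $V$, without reference to $I$.

1. Color $\mathcal G$ as follows. Repeatedly delete a vertex of smallest degree. Then, in reverse order, give each vertex the first color not used by its neighbors.
2. Find a minimum spanning tree of $V$ for the distance $d(u,v)=|M_u\triangle M_v|$. List $V$ in depth-first order, and cut the list into segments of between $L$ and $2L-1$ vertices.
3. Let $\Gamma$ be the segment containing $I$. Let the *cell* $\Lambda$ consist of the vertices of $\Gamma$ that have the color of $I$.
4. The training fold consists of the pairs in $K=\bigcap_{v\in\Gamma}M_v$. The calibration fold for arm $a$ is $S_a=\{u\in\Lambda\setminus\{I\}:A_u=a\}$.

**Step 2** (Constructing the intervals.) For $a=0,1$:

1. Fit $\widehat f_a$ using any of the data in the training fold.
2. With $S_a^\Omega=\{u\in S_a:X_u\in\Omega\}$, let $\widehat q_a$ be the $1-\alpha$ quantile of
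$$\frac1{|S_a^\Omega|+1}\Big\{\sum_{u\in S_a^\Omega}\delta_{|\overline Y_u(a)-\widehat f_a(X_u)|}+\delta_{+\infty}\Big\}.$$

**Output:** $\widehat{\mathrm C}_a=[\widehat f_a(X_0)-\widehat q_a,\ \widehat f_a(X_0)+\widehat q_a]$.

---

The coloring ensures that no two clusters of the cell are partners, whichever of them is the test cluster. The definition of $K$ ensures that the training data do not reveal which one it is. Step 1 needs $m$ additional matchings and polynomially many other operations.

**Theorem 2.** *Consider a pair-matched trial under Assumptions 1–2, and let $T_a=S_a\cup\{I\}$.*

*(a) For every matching rule, $I$ is uniform on $T_a$ given $\mathcal W$, $\Lambda$, $T_a$ and the training data.*

*(b) Under Assumption 3, at most three colors are used. For every configuration and every $k\ge1$,*

$$E(|S_a|\mid\mathcal W)\ge\frac{L-3}{6},\qquad P(|S_a|<k\mid\mathcal W)\le\frac{6k}{L},$$

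$$E(n-|K|\mid\mathcal W)\le2L\log_2(2m+2).$$

Two choices of $L$ are of particular interest.

* With $L=m+1$, the set $K$ is empty and $S_a$ is an exact selection with $E|S_a|\ge(n-1)/3$. One can then apply any conformal method within $S_a$.
* With $L=\lceil\sqrt m\rceil$, the model is trained on all but $O(\sqrt m\log m)$ pairs on average, while the calibration fold still grows.

### 3.2 Intervals for treatment effects

If the test cluster has been observed under treatment $A_0$, define $\widehat{\mathrm C}$ to be $\overline Y_0(1)-\widehat{\mathrm C}_0$ when $A_0=1$, and $\widehat{\mathrm C}_1-\overline Y_0(0)$ when $A_0=0$. If only its covariates are known, define $\widehat{\mathrm C}=\widehat{\mathrm C}_1-\widehat{\mathrm C}_0$.

**Corollary 1.** *In any pair-matched trial satisfying Assumptions 1–2, Algorithm 1 satisfies (1) for every working model. In both settings above,*

$$P\{\overline Y_0(1)-\overline Y_0(0)\in\widehat{\mathrm C}\mid X_0\in\Omega\}\ge1-2\alpha .$$

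*For an observed cluster with $A_0$ constant or independently randomized, the bound is $1-\alpha$.*

These are the coverage levels that Wang, Li and Yu (2024) obtain under Bernoulli assignment. When the working model is consistent, there is also no asymptotic loss in length.

**Corollary 2.** *Suppose Assumptions 1–3 hold, $\Omega$ is the whole space, and $\overline Y(a)=\mu_a(X)+\varepsilon_a$ with $\varepsilon_a$ independent of $X$. Suppose the distribution function of $|\varepsilon_a|$ is continuous, and strictly increasing at its $1-\alpha$ quantile $q_a$. If $L\to\infty$ and $\widehat f_a(X_0)-\mu_a(X_0)\to0$ in probability, then the endpoints of $\widehat{\mathrm C}_a$ differ from $\mu_a(X_0)\pm q_a$ by $o_P(1)$.*

*The condition on $\widehat f_a$ holds for $k$-nearest-neighbor regression if $L\log m=o(m)$, $k\to\infty$, $k/m\to0$, $\mu_a$ is a continuous function of a Euclidean covariate, and $\varepsilon_a$ has mean zero and finite variance.*

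### 3.3 Limits of exact selection

Algorithm 1 has three features that one might hope to avoid. It depends on the test cluster, it excludes part of the arm from the exchangeable set, and its size guarantee uses Assumption 3. The next result shows that each is needed.

**Theorem 3.**

*(a) Under sorted matching, an exact selection that does not use $X_0$ contains at most one cluster.*

*(b) Under sorted matching, every exact selection has $E(|S|\mid\mathcal W)\le(3n+13)/4$.*

*(c) Every matching rule admits an exact selection with $E(|S|\mid\mathcal W)\ge(\sqrt m-5)/8$. For every $m$, there are a matching rule and a configuration on which every exact selection has $|S|\le1+\sqrt{2m\log(m+1)}$.*

Thus the guaranteed size of an exchangeable set is of order $m$ for optimal and greedy matching. For general matching rules it is of order $\sqrt m$, up to a logarithm.

## 4 Conformal causal inference for individual-level treatment effects

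Because Theorem 2 makes whole clusters exchangeable, it combines with the hierarchical calibration of Lee et al. (2023). Keep Step 1 of Algorithm 1 and fit an individual-level model $\widehat f_a$ on the training fold. Let $\widehat q_a$ be the $1-\alpha$ quantile of

$$\frac1{|S_a^\Omega|+1}\Big\{\sum_{u\in S_a^\Omega}\frac1{N_u}\sum_{j=1}^{N_u}\delta_{|Y_{uj}(a)-\widehat f_a(X_{uj})|}+\delta_{+\infty}\Big\}.$$

**Corollary 3.** *In any pair-matched trial satisfying Assumptions 1–2, let $j$ be a uniformly chosen member of the test cluster. Then*

$$P\{|Y_{0j}(a)-\widehat f_a(X_{0j})|\le\widehat q_a\mid X_0\in\Omega\}\ge1-\alpha .$$

*The resulting intervals for $Y_{0j}(1)-Y_{0j}(0)$ have the coverage stated in Corollary 1.*

## 5 Other covariate-adaptive designs

**Theorem 4.** *Under Assumptions 1–2, each of the following designs admits an exact selection $S$ for arm $a$. The bounds hold for every configuration.*

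*(a) Stratified randomization. There are any number of fixed strata, randomized independently. In a stratum of $k$ clusters, a uniformly random subset of size $\lfloor k/2\rfloor$ or $\lceil k/2\rceil$ is treated, each size with probability $1/2$. Then $S$ omits at most one cluster of the arm.*

*(b) Sequential randomization, including biased-coin minimization. Each cluster enters arm $a$ with conditional probability at least $p$, given its covariates and the past. Then $E|S|=pm$.*

*(c) Constrained randomization. The allocation is uniform over the best $p\binom mn$ equal allocations under any balance criterion. Then $E|S|\ge p(n+1)-1$.*

*(d) Any design whose assignment vector always has conditional entropy at least $m\log2-\kappa$ given the covariates. Then*

$$E|S|\ge\frac{m+1}{48(32\kappa+1)}-1 .$$

*Conversely, for $1\le h\le n$ there is a design with marginal assignment probabilities $1/2$ and $\kappa=(2h-1)\log 2$, and a configuration, on which every exact selection has $|S|\le(m/h)\log(2m+2)$.*

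Part (b) is ordinary rejection sampling. Part (a) parallels the fact that the reduced Palm distribution of a determinantal process is obtained by deleting points (Goldman, 2010). Part (d) applies to every design, but it requires marginal assignment probabilities that may be costly to compute. It is vacuous for pair matching, where $\kappa=n\log2$. This is why pair matching needs the separate argument of Section 3.

## 6 Discussion

Finite-sample, model-robust prediction of treatment effects is possible under covariate-adaptive randomization, provided the calibration fold is chosen with the design and the test cluster in view. Several questions remain.

First, the largest exchangeable fraction of an arm that can be guaranteed under optimal matching lies between $1/3$ and $3/4$ asymptotically. We have not determined it. The loss matters in small trials, since a bounded 90% interval needs nine calibration clusters.

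Second, Assumption 3 excludes distances estimated from the trial itself, such as a Mahalanobis distance based on the sample covariance. Algorithm 1 remains valid in that case, but our only size guarantee comes from the construction in Theorem 3(c).

Third, when $L$ is small the threshold is calibrated within the test cluster's cell. Under misspecification it need not approach the marginal quantile of the residuals.

Finally, our impossibility results concern exact selections, and do not rule out valid procedures of other kinds. We report no simulations.

## Supplementary Material

We write $V-v$ for $V\setminus\{v\}$, and similarly for other sets.

### A Proof of Theorem 1

Represent the ordered covariates as normalized partial sums of independent standard exponentials. After multiplication by $m$, they are the points of a unit-rate Poisson process, up to a factor tending to one. The two spacings and two coins belonging to each pair form an i.i.d. sequence. Extend this sequence in both directions. Doing so changes $\rho$ only before the first and after the last treated training cluster.

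By the ergodic theorem, the empirical distribution function of $m\rho$ over the treated calibration clusters has a limit $F_{\rm cal}$. Likewise, the conditional distribution function of $m\rho(X_0)$ given the trial has a limit $F_{\rm new}$. We now compute these limits.

Take $k$ consecutive clusters starting at a boundary between pairs. The probability that none is a treated training cluster is

$$p_k=2^{-\lfloor k/2\rfloor}(3/4)^{k\bmod2}.$$

Put

$$g(t)=\sum_{k\ge0}e^{-t}\frac{t^k}{k!}\,p_k,\qquad h(t)=\sum_{k\ge1}e^{-t}\frac{t^k}{k!}\,p_{k-1}.$$

On one side of a treated calibration cluster a new pair begins. On the other side the first point is its partner, which is a control. The two sides are independent, so

$$1-F_{\rm cal}(t)=g(t)\{e^{-t}+h(t)\}.$$

A window of length $2t$ around a new location contains a Poisson$(2t)$ number of points. Independently of that number, the first point begins a pair with limiting probability $1/2$. Hence

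$$1-F_{\rm new}(t)=\tfrac12\{g(2t)+e^{-2t}+\tfrac34h(2t)\}.$$

Both distribution functions are analytic and nonconstant, and therefore continuous and strictly increasing.

With $n_{\rm cal}$ calibration clusters, the interval misses exactly when $\rho(X_0)$ is below the $\lfloor\alpha(n_{\rm cal}+1)\rfloor$-th smallest calibration value of $\rho$. Convergence of quantiles and bounded convergence give

$$\beta(\alpha)=F_{\rm new}\{F_{\rm cal}^{-1}(\alpha)\}. \tag{3}$$

Near zero, $F_{\rm cal}(t)=t/4+O(t^2)$ and $F_{\rm new}(t)=t/2+O(t^2)$, so $\beta(\alpha)/\alpha\to2$. Summing the series gives $F_{\rm cal}^{-1}(0.10)\approx0.353$ and $F_{\rm cal}^{-1}(0.05)\approx0.185$, and then the stated values. ∎

### B The structure of leave-one-out matchings

Under Assumption 3 there is a single system of weights on the pairs of $V$ for which every $M_v$ is the *unique* minimum-weight perfect matching of $V-v$.

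* For optimal matching, use $w(e)-\epsilon2^{-r(e)}$, where $r(e)$ is the rank of the pair $e$ in the tie-breaking order and $\epsilon>0$ is small.
* For greedy matching, use $-2^{-r(e)}$, where $r(e)$ is the rank of $e$ in the order in which the greedy rule examines pairs. The first pair on which the greedy matching differs from any other belongs to the greedy matching, and it outweighs all later pairs together.

A *blossom tree* on $V$ is a rooted tree of subsets, with root $V$ and the singletons as leaves. Each non-leaf $B$, called a blossom, is partitioned by its children $B_1,\dots,B_k$, where $k\ge3$ is odd. It carries edges $e_t=a_tb_{t+1}$ with $a_t\in B_t$ and $b_{t+1}\in B_{t+1}$, where indices are taken modulo $k$.

For $x\in B$, define a perfect matching $M(B,x)$ of $B-x$ recursively. It is empty if $B$ is a leaf. If $x\in B_t$, it consists of

* the edges $e_{t+1},e_{t+3},\dots,e_{t+k-2}$;
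* the matching $M(B_t,x)$;
* for each $s\ne t$, the matching $M(B_s,x_s)$, where $x_s$ is the endpoint in $B_s$ of the listed edge that meets $B_s$.

The next lemma is a form of Edmonds' structure theorem. We include a proof, which uses the reweighting of Cygan et al. (2012).

**Lemma 1.** *Let $|V|$ be odd. Suppose that $V-v$ has a unique minimum-weight perfect matching $M_v$ for each $v$. Then there is a blossom tree with $M_v=M(V,v)$ for all $v$.*

*Proof.* We use induction, the case $|V|=1$ being trivial. Write $w$ for the weights, and put

$$w'(xy)=w(xy)+w(M_x)+w(M_y)-c,$$

with $c$ chosen so that the smallest $w'$ is zero. This changes the weight of all perfect matchings of $V-v$ by the same amount. It also gives all the $M_v$ a common weight $\lambda$. Hence

$(\ast)$ every matching that misses exactly one vertex $v$ has $w'$-weight at least $\lambda$, with equality only for $M_v$.

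For $u\ne v$, the set $M_u\triangle M_v$ is a single alternating path from $u$ to $v$. Indeed, an alternating cycle could be switched in both matchings without changing their total weight, contradicting $(\ast)$.

*An odd cycle of weight zero.* Choose $uv$ with $w'(uv)=0$. Together with the path $M_u\triangle M_v$, it forms an odd cycle, with vertex set $Z$. Outside $Z$, both matchings equal one perfect matching $M^\circ$ of $V\setminus Z$.

For $x\in Z$, let $R_x$ be the perfect matching of $Z-x$ by cycle edges. Put $\lambda'=\lambda-w'(M^\circ)$. By $(\ast)$, $w'(R_x)\ge\lambda'$, with equality for $x=u,v$. For each cycle edge $xy$, the sets $R_x$, $R_y$ and $\{xy\}$ partition the edges of the cycle. Taking $xy=uv$ shows that the cycle has weight $2\lambda'$. For any cycle edge, it follows that

$$w'(xy)=2\lambda'-w'(R_x)-w'(R_y)\le0 .$$

So every cycle edge has weight zero, and $M_x=M^\circ\cup R_x$ for all $x\in Z$.

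*The other matchings respect the cycle.* Let $y\notin Z$. Follow the path $M_y\triangle M_u$ from $y$ to its first vertex $x$ in $Z$, and call this segment $Q$. Its last edge belongs to $M_y$, because no edge of $M_u$ leaves $Z$. Thus $Q$ alternates between $M_x$ and $M_y$.

The matchings $M_x\triangle Q$ and $M_y\triangle Q$ miss $y$ and $x$ respectively, and have total weight $2\lambda$. By $(\ast)$, $M_y=M_x\triangle Q$. So $M_y$ contains $R_x$ and exactly one edge leaving $Z$.

*Contraction.* Replace $Z$ by one vertex $z$, obtaining a set $V'$. For $y\notin Z$, choose $x(y)\in Z$ minimizing $w'(xy)$, and give $zy$ the weight $w'(x(y)y)$.

A matching of $V'$ that misses exactly one vertex lifts to such a matching of $V$ with the same weight. If it contains $zy$, replace that edge by $x(y)y$ and add $R_{x(y)}$. If it misses $z$, add $R_u$. Conversely, by the previous steps, each $M_v$ projects to a matching of $V'$ with weight at most $\lambda$. By $(\ast)$, the leave-one-out optima in $V'$ are therefore unique. They are $M^\circ$ and matchings that lift to the $M_y$ with $y\notin Z$.

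Apply the induction hypothesis to $V'$. In the resulting tree, replace the leaf $z$ by the blossom $Z$ with its cycle, and replace each edge $zy$ by $x(y)y$. This gives the required tree. ∎

**Lemma 2.** *Under Assumption 3:*

*(a) any $s\ge1$ vertices span at most $3(s-1)/2$ edges of $\mathcal G$;*

*(b) $V$ has a spanning tree of total $d$-length at most $(m+1)\log_2(2m+2)$.*

*Proof.* (a) By Lemma 1, every edge of $\mathcal G$ is carried by a blossom. Suppose the given vertices meet $c\ge1$ children of a blossom. They span at most $c-1$ of its edges, unless they meet all its children. In that case $c\ge3$ and they span at most $c$. In either case the number is at most $3(c-1)/2$. The sum of $c-1$ over the blossoms that are met equals $s-1$.

(b) If $x,y\in B$, then $M_x\triangle M_y=M(B,x)\triangle M(B,y)$. Compare $M(B,a_t)$ with $M(B,b_{t+2})$. The first uses $e_{t+1}$ and $M(B_{t+1},a_{t+1})$. The second uses $e_t$ and $M(B_{t+1},b_{t+1})$. They agree elsewhere, so

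$$d(a_t,b_{t+2})\le2+(|B_{t+1}|-1)=|B_{t+1}|+1 .$$

Since $k$ is odd, the $k$ links $a_tb_{t+2}$ join the children of $B$ in a single cycle. Delete the link whose cost is charged to a largest child. The remaining links, over all blossoms, form a spanning tree of $V$ with $m$ links.

Each child still charged has at most half the size of its parent. A vertex therefore lies in at most $\log_2(m+1)$ charged children. The total length is at most $(m+1)\log_2(m+1)+m$. ∎

### C Proofs of Theorem 2 and its corollaries

*Proof of Theorem 2.* (a) Condition on $\mathcal W$, which fixes the partition of $V$ into segments and cells. Fix a cell $\Lambda$, and suppose $I=v\in\Lambda$.

The pairs in $K$ belong to $M_v$. They contain no vertex of $\Gamma$, because $M_u$ misses $u$. The vertices of $\Lambda-v$ have the same color, so they lie in distinct pairs of $M_v$, none of which is in $K$. Their assignments are thus independent fair coins, and are independent of the assignments $A_K$ in the training pairs. For $v\in t\subset\Lambda$ and any feasible value $b$ of $A_K$,

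$$P(I=v,\ T_a=t,\ A_K=b\mid\mathcal W)=\frac1{m+1}\,2^{-(|\Lambda|-1)}\,2^{-|K|}. \tag{4}$$

This does not depend on $v\in t$. The training data are a function of $(\mathcal W,\Lambda,A_K)$, so (a) follows.

(b) By Lemma 2(a), every nonempty subgraph of $\mathcal G$ has a vertex of degree at most two. Each vertex therefore has at most two colored neighbors when its turn comes, and three colors suffice.

Given $\Gamma$, the label $I$ is uniform on $\Gamma$. Let $c_1,c_2,c_3$ be the sizes of its cells. Given a cell of size $c$, the size $|S_a|$ is Binomial$(c-1,1/2)$. Since $\sum_l c_l^2/|\Gamma|\ge|\Gamma|/3\ge L/3$, the first bound follows. The second follows by summing, over the three cells, the inequality

$$c\,P\{\mathrm{Bin}(c-1,\tfrac12)<k\}=2\sum_{j=1}^{k}j\,P\{\mathrm{Bin}(c,\tfrac12)=j\}\le2k$$

and dividing by $|\Gamma|\ge L$.

For the third bound, the triangle inequality shows that consecutive distances in the depth-first list sum to at most twice the length of the tree. Consider a pair in the first matching of a segment. If it is not in $K$, it is dropped at some step within that segment. A step from $u$ to $v$ drops $d(u,v)/2$ pairs. By Lemma 2(b), the sum of $n-|K|$ over all segments is at most $(m+1)\log_2(2m+2)$. Each segment has probability less than $2L/(m+1)$, which gives the bound. ∎

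*Proof of Corollaries 1 and 3.* Condition as in Theorem 2(a), on any randomness used in model fitting, and on $X_0\in\Omega$. Then $I$ is uniform on $\{u\in T_a:X_u\in\Omega\}$, and the arm-$a$ residuals of these clusters are fixed.

The test residual is thus a draw from their empirical distribution. In Corollary 3 this distribution gives equal total weight to each cluster. The draw is at most the $1-\alpha$ quantile with probability at least $1-\alpha$. Moving the test cluster's mass to $+\infty$ cannot lower the quantile. This proves (1) and its individual-level version.

An effect interval can miss only if one of the two arm-specific intervals misses, which gives $1-2\alpha$. If $A_0$ is constant or independently randomized, the miscoverage is an average of the two arm-specific miscoverages, which gives $1-\alpha$. ∎

*Proof of Corollary 2.* By Theorem 2(b), $|S_a|\to\infty$ in probability. Given all covariates and assignments, the errors $\varepsilon_a$ in $S_a$ are i.i.d.

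Fix $\eta>0$. By Theorem 2(a), the expected fraction of $u\in T_a$ with $|\widehat f_a(X_u)-\mu_a(X_u)|>\eta$ equals the probability of that event for the test cluster. This probability tends to zero. The law of large numbers now gives $\widehat q_a\to q_a$ in probability.

For nearest neighbors, a ball of fixed radius around $X_0$ almost surely has positive probability. With probability tending to one, it contains a number of arm-$a$ clusters proportional to $m$, because given the covariates this count is a sum over independent pairs. By Theorem 2(b), only $o_P(m)$ clusters are outside the training fold. So the $k$ nearest arm-$a$ training clusters approach $X_0$. Their errors are conditionally i.i.d. with mean zero, and consistency follows. ∎

### D Proof of Theorem 3

By (2), if $P(T=t\mid\mathcal W)>0$, then every $v\in t$ is a possible test label. Hence

$$t-v\ \text{contains no pair of}\ M_v,\quad\text{for every }v\in t. \tag{5}$$

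(a) Let $\pi(S\mid\mathcal X)$ be the probability of selecting $S$ from the trial covariate set $\mathcal X$. Apply (2) to the configuration $\mathcal X\cup\{x\}$. For $s\in S$, this gives

$$\pi(S\mid\mathcal X)=\pi\big((S-s)\cup\{x\}\ \big|\ (\mathcal X-s)\cup\{x\}\big).$$

If $|S|\ge2$, use this identity twice to move two selected clusters to the left of all the others. They then form a pair and cannot be in the same arm. So the probability is zero.

(b) Index the configuration by covariate rank. Suppose $t$ contains $k$, $k+1$, some $v<k$ and some $v'>k+1$. If $k$ is even, $M_v$ pairs $k$ with $k+1$. If $k$ is odd, $M_{v'}$ does. Both cases contradict (5). So $t$ contains at most two couples of consecutive ranks.

The trial has $n-1$ boundaries between successive pairs. At each, the two adjacent clusters are both in arm $a$ with probability $1/4$. These couples are disjoint, and the test cluster separates at most one of them. Hence all but at most three of the couples in arm $a$ have a member outside $S$. This gives $E(|S|\mid\mathcal W)\le n-(n-1)/4+3$.

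(c) Give the vertices independent uniform colors from a set of $q=\lceil\sqrt m\rceil$ colors. Call $v$ *good* if no pair of $M_v$ has both ends in the color of $v$. This has probability at least $1-n/q^2\ge1/2$.

Let the good vertices of each color form a cell, and let every other vertex be a cell by itself. Select the arm-$a$ clusters in the test cluster's cell. Given the colors, (4) holds with $K$ empty, so the selection is exact. By the Cauchy–Schwarz and Jensen inequalities, the expected size of the test cluster's cell is at least

$$\frac{m+1}{4q}\ge\frac{\sqrt m-1}{4}.$$

This gives the lower bound.

For the upper bound, fix a configuration and choose the $M_v$ independently and uniformly at random. The sets $V-v$ are distinct, so any such choice extends to a matching rule. A uniform perfect matching has no pair inside a given $k$-set with probability

$$\prod_{j<k}\frac{m-2j}{m-j}\le e^{-k(k-1)/(2m)}$$

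if $k\le n$, and with probability zero otherwise. The expected number of $(k+1)$-sets satisfying (5) is therefore at most $\{(m+1)e^{-k(k-1)/(2m)}\}^{k+1}$. This is below one when $k(k-1)>2m\log(m+1)$.

Take the least such $k$, and a choice of matchings for which no $(k+1)$-set satisfies (5). Since (5) passes to subsets, $|S|\le k-1\le1+\sqrt{2m\log(m+1)}$. ∎

### E Proof of Theorem 4

Condition on $\mathcal W$ throughout.

(a) Let $\mathcal D^*$ be the law of arm $a$ when the design is applied to all of $V$. It suffices to arrange that, given $I=v$, the set $T$ has law $\mathcal D^*$ conditioned on containing $v$. The probability in (2) is then $2\mathcal D^*(t)/(m+1)$.

Suppose the stratum of $v$ has $k$ other members. Under this conditional law, the number of them in arm $a$ is $(k-1)/2$ for odd $k$, and is $k/2-1$ or $k/2$ for even $k$. They form a uniform subset, and the other strata are unaffected. In the trial, the number is $(k\pm1)/2$ for odd $k$ and $k/2$ for even $k$. So the required law is obtained by deleting at most one uniformly chosen cluster, with a suitable probability.

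(b) If cluster $i$ entered arm $a$ with conditional probability $p_i$, keep it with probability $p/p_i$. The indicators of being kept are i.i.d. Bernoulli$(p)$ given the covariates. This implies (2).

(c) Let $U$ be arm $a$ together with $I$. Let $T(U)$ be the set of $v\in U$ for which $U-v$ is an acceptable arm $a$ in $V-v$. Each pair $(v,U)$ with $v\in T(U)$ has probability $1/\nu$, where $\nu=(m+1)p\binom mn$. So $I$ is uniform on $T(U)$ given $U$, and the selection $T(U)-I$ is exact. Since $\sum_U|T(U)|=\nu$, the Cauchy–Schwarz inequality gives

$$E|T|=\frac1\nu\sum_U|T(U)|^2\ge\nu\Big/\binom{m+1}{n+1}=p(n+1).$$

(d) Color $V$ independently and uniformly with $q=\max(1,\lceil32\kappa\rceil)$ colors. Let $U$ consist of $I$ and the arm-$a$ clusters that have its color. Let $P^\circ$ be the law of the colors, $I$ and $U$ under independent fair assignments. Under $P^\circ$, the label $I$ is uniform on $U$ given the colors and $U$. Let $r_v$ be the likelihood ratio of the true law to $P^\circ$, evaluated at the observed colors, the observed $U$ and $I=v$. Define

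$$J=\{v\in U:\ 1/2\le r_v\le3/2\}.$$

If $I\notin J$, select nothing. Otherwise keep each $u\in J-I$ independently with probability $2r_u/3$. Given the colors and $U$, and for $v\in t\subset J$, the probability of $\{I=v,\ T=t\}$ is proportional to

$$r_v\prod_{u\in t-v}\frac{2r_u}3\prod_{u\in J\setminus t}\Big(1-\frac{2r_u}3\Big).$$

This does not depend on $v\in t$. Condition (2) is trivial for singletons, so the selection is exact.

Shearer's inequality (Chung et al., 1986) states that a random set of coordinates, containing each with probability $1/q$, carries on average at least $1/q$ of the total entropy. The Kullback–Leibler divergence of the true law from $P^\circ$ is therefore at most $\kappa/q\le1/32$. Pinsker's inequality gives $E^\circ|r_I-1|\le1/4$, and so

$$E^\circ(|J|/|U|)=P^\circ(I\in J)\ge1/2 .$$

Under $P^\circ$, the variable $|U|-1$ is Binomial$(m,1/(2q))$, so $E^\circ(1/|U|)\le2q/(m+1)$. Each member of $J$ is kept with probability at least $1/3$. Therefore

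$$E|T|\ge E^\circ\Big(r_I1_{\{I\in J\}}\frac{|J|}3\Big)\ge\frac16E^\circ\frac{|J|^2}{|U|}\ge\frac{\{E^\circ(|J|/|U|)\}^2}{6\,E^\circ(1/|U|)}\ge\frac{m+1}{48q}.$$

Since $q\le32\kappa+1$, this proves the lower bound.

For the converse, choose independently for each $v$ two uniformly random disjoint $h$-subsets of $V-v$. The design on $V-v$ sends these two sets to opposite arms by one fair coin, and assigns the other clusters by independent fair coins. Its entropy is $(m-2h+1)\log2$.

By (2), any possible value $t$ of $T$ must miss one of the two sets belonging to each $v\in t$. The expected number of $(k+1)$-sets with this property is at most $\{2(m+1)e^{-kh/m}\}^{k+1}$. This is below one when $k>(m/h)\log(2m+2)$. The property passes to subsets, so the bound follows as in Theorem 3(c). ∎
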